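\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thm-num}{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rH}{H}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\theenumi}{\roman{enumi}}

\title[Ramification of the eigencurve at RM points]{A commutator proof of the ramification criterion for the eigencurve at RM points}
\author{Claude}
\date{Autonomous unpublished manuscript}

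\begin{document}

\begin{abstract}
By a theorem of Bella\"iche and Dimitrov, the weight map of the eigencurve ramifies at the $p$-regular weight one theta series of a real quadratic field in which $p$ splits. Betina gave an Iwasawa-theoretic criterion for the ramification index to be $2$. We deduce it from one commutator computation in the universal deformation modulo the cube of the maximal ideal. In the biquadratic case the same computation gives a necessary and sufficient condition, with no hypothesis on the class number. An example shows that Betina's converse in that case is only correct modulo torsion. We also give a short, independent proof of his description of the Atkin--Lehner invariants as a pseudo-deformation ring.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$, put $E=\bar\Q_p$, and fix an embedding $\bar\Q\hookrightarrow E$. Let $\kappa:\cC\to\cW$ be the weight map of the $p$-adic eigencurve. Let $f\in\cC$ be a $p$-regular classical point of weight one, with real multiplication (RM) by a real quadratic field $F$ in which $p$ splits. Write $\epsilon_F$ for the character of $F/\Q$ and choose $\sigma\in G_\Q\smallsetminus G_F$. Let $v,v^\sigma$ be the places of $F$ above $p$, where $v$ is given by the embedding, so that $G_{F_v}=G_{\Q_p}$.

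The odd Artin representation $\rho:G_\Q\to\GL_2(E)$ of $f$ is induced from a character $\phi$ of $G_F$. We use a basis in which $\rho$ equals $\diag(\phi,\phi^\sigma)$ on $G_F$ and is anti-diagonal outside $G_F$. The basis is ordered so that $\phi^\sigma$ is unramified at $v$ and takes Frobenius to the $U_p$-eigenvalue of $f$. Regularity means that $\psi=\phi/\phi^\sigma$ is non-trivial on $G_{F_v}$.

Let $\mathfrak C$ be the category of complete noetherian local $E$-algebras with residue field $E$. A deformation of $\rho$ is \emph{ordinary} if, in some basis lifting ours, it is upper triangular on $G_{\Q_p}$ with unramified lower right entry. Let $(\cR,\rho^{ord})$ be the universal ordinary deformation. Let $\varLambda\to\cT$ be the finite flat map induced by $\kappa$ between the completed local rings at $\kappa(f)$ and $f$. Like Betina \cite{Bet}, we start from the following result.

\begin{thm-num}[Bella\"iche--Dimitrov {\cite[Theorem 1.1, \S\S5--6]{BD}}]
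There is an isomorphism $\cR\simeq\cT$ under which $\varLambda\to\cT$ carries the universal deformation of $\det\rho$ to $\det\rho^{ord}$. The ring $\cR$ is a discrete valuation ring, and its ramification index $e$ over $\varLambda$ is at least $2$.
\end{thm-num}

Twisting by $\epsilon_F$ defines an involution $\tau$ of $\cR$, with fixed ring $\cR_{\tau=1}$. Let $\cR^{ps}$ be the universal ring for ordinary pseudo-deformations of $\rho_{|G_F}$ with $\sigma$-invariant trace (Definition \ref{def}). The following is \cite[Theorem 1.1]{Bet}, where it is proved for the reduced quotient of $\cR^{ps}$.

\begin{thm}\label{ps}
The ring $\cR^{ps}$ is a discrete valuation ring isomorphic to $\cR_{\tau=1}$.
\end{thm}

Let $H$ be the field cut out by $\ad\rho$. It is totally complex, and $G_H=\ker\psi$. Let $H_{\infty,v}$ be the compositum of the $\Z_p$-extensions of $H$ unramified outside $v$, define $H_{\infty,v^\sigma}$ likewise, and put
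\[
H_\infty=H_{\infty,v}H_{\infty,v^\sigma},\qquad \Gamma=\Gal(H_\infty/H).
\]
Let $F''$ be the largest subfield of $H_\infty$ unramified over $H$. Let $X_\infty$ be the Galois group of the maximal unramified abelian pro-$p$ extension of $H_\infty$, and let
\[
Y=\Gal(L_0/H_\infty)
\]
be its largest quotient on which $\Gal(H_\infty/\Q)$ acts through $\epsilon_F$. As $X_\infty$ is finitely generated over $\Z_p[[\Gamma]]$ by \cite{Gr}, the $\Z_p$-module $Y$ is finitely generated. The main theorem is the following.

\begin{thm}\label{main}\
\begin{enumerate}
\item If $L_0$ is abelian over $F''$, or if $Y$ is finite, then $e=2$.
\item If $H/\Q$ is biquadratic, then
\[
e=2\iff Y\text{ is finite}\iff \Gal(L_0/H)/Y_{\mathrm{tors}}\text{ is abelian}.
\]
\end{enumerate}
\end{thm}

Part (i) is \cite[Theorem 1.2(i)]{Bet}. Part (ii) differs from \cite[Theorem 1.2(ii)]{Bet}, which assumes in addition that $p$ does not divide the class number of $H$, and asserts that $e=2$ if and only if $\Gal(L_0/H)$ itself is abelian. The ``if'' half of that assertion is contained in (i). The ``only if'' half follows from (ii) when $Y$ is torsion-free, but \emph{it is false in general}. We prove in \S\ref{example} that for $p=2$ and $H=\Q(\sqrt{89},\sqrt{-3})$ the class number is odd, $e=2$, and $\Gal(L_0/H)$ is not abelian. The argument in \cite[\S4]{Bet} takes $Y$ to have $\Z_p$-rank one, whereas in this example $Y$ has order $2$. We do not know whether the original wording also fails for some odd $p$.

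Here is the idea of the proof. Let $t$ be a uniformizer of $\cR$. On $G_{H_\infty}$ the representation $\rho^{ord}$ is scalar modulo $t^2$, so the diagonal of its $t^2$-coefficient defines a homomorphism $z$. On commutators, $z$ is the bracket of the first order terms, which is non-zero. On inertia at $p$, it is proportional to the $t^2$-coefficient of the weight, which vanishes when $e>2$. In that case $z$ factors through $Y$, and (i) follows.

The proof in \cite{Bet} goes through the structure of $\cR_{\tau=1}$, Theorem \ref{ps} (proved there by extending representations from $G_F$ to $G_\Q$), and an auxiliary lattice over $\cR_{\tau=1}$ which controls the places above $v^\sigma$. None of these is used here. The proof of Theorem \ref{main} consists of \S\ref{prelim} and \S\ref{proof}, and does not depend on \S\ref{pseudo}.

\subsection*{Remark}\

(i) The idea of obtaining an unramified character of $G_{H_\infty}$ from a deformation with constant determinant is Betina's \cite[\S4]{Bet}; he applies it to tangent vectors of $\cR_{\tau=1}$. Lemma \ref{first} is also known (\cite[\S4]{BD}, \cite[\S2]{Bet}), and we include its proof. References to \cite{Bet} are to the arXiv text, which we have not compared with the journal version.

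(ii) The commutator formula is a form of the cup product obstruction to second order deformations. Such obstructions have been used to study the rank of Eisenstein Hecke algebras, see \cite{CE} and \cite{WWE}.

(iii) Theorem \ref{ps} goes back, under hypotheses on the mod $p$ representation, to Cho and Vatsal \cite{CV}. The integral Hecke algebra is studied further by Hida \cite{Hi}. Bounding pseudo-deformations by two one-dimensional spaces of extensions, as in \S\ref{pseudo}, is a familiar method from \cite{SW} and \cite{BC}.

(iv) We do not discuss the applications to Hilbert modular forms given in \cite{Bet}.

\subsection*{Notation}
All homomorphisms and cocycles are continuous, and $[g,h]=ghg^{-1}h^{-1}$. We write $I_p\subset G_{\Q_p}$ for the inertia group and $\ell:G_\Q\to E$ for the $p$-adic logarithm of the cyclotomic character. Let $\chi$ be a character of a group $G$. A homomorphism $u$ from a normal subgroup of $G$ to $E$ is \emph{$\chi$-equivariant} if $u(\gamma g\gamma^{-1})=\chi(\gamma)u(g)$ for all $\gamma\in G$.

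\section{Preliminaries and the first order term of $\rho^{ord}$}\label{prelim}

For a number field $L$, class field theory identifies $\Hom(G_L,E)$ with the space of homomorphisms $\prod_{w\mid p}\cO_{L_w}^\times\to E$ that vanish on $\cO_L^\times$. In particular, an element of $\Hom(G_L,E)$ is unramified outside $p$, and it is zero if it is unramified everywhere.

\begin{lemma}\label{cft}
One has $\Hom(G_F,E)=E\ell$, and every $\epsilon_F$-equivariant homomorphism $G_H\to E$ is zero.
\end{lemma}

\begin{proof}
The local units of $F$ at $p$ have rank $2$ and the fundamental unit has infinite order, which gives the first claim. By inflation-restriction, an $\epsilon_F$-equivariant homomorphism on $G_H$ extends to $G_F$. It is then a multiple of $\ell$, so it is fixed as well as negated by $\sigma$.
\end{proof}

Write $\cR=E[[t]]$, and realize $\rho^{ord}$ in a basis as in the definition of ordinarity. The universal deformation of $\det\rho$ is $\det\rho\cdot\exp(s\ell)$ for a uniformizer $s$ of $\varLambda$. Since $e\geq2$, we have $s\equiv\lambda t^2\pmod{t^3}$ with $\lambda\in E$, and
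\begin{equation}\label{lambda}
e=2\iff\lambda\neq0 .
\end{equation}
On $G_H$ the representation $\rho$ is the scalar $\phi$. Put $r=\phi^{-1}\rho^{ord}_{|G_H}$. Then $r\equiv1\pmod t$, and for $g\in G_H$ and $\gamma\in G_\Q$ we have
\begin{gather}
r(\gamma g\gamma^{-1})=\rho^{ord}(\gamma)\,r(g)\,\rho^{ord}(\gamma)^{-1},\label{conj}\\
\det r(g)\equiv1+\lambda\ell(g)t^2\pmod{t^3}.\label{det}
\end{gather}

\begin{lemma}\label{first}
One has $r\equiv1+tr_1\pmod{t^2}$ with $r_1=\left(\begin{smallmatrix}0&b\\c&0\end{smallmatrix}\right)$, where $b,c\in\Hom(G_H,E)$ are linearly independent. Moreover $b$ is $\psi$-equivariant and unramified outside $v$, while $c$ is $\psi^{-1}$-equivariant and unramified outside $v^\sigma$.
\end{lemma}

\begin{proof}
The coefficient $r_1$ of $t$ is a homomorphism $G_H\to M_2(E)$. It is the restriction of the class of $\rho^{ord}\bmod t^2$ in $\rH^1(\Q,\ad\rho)$. This class is non-zero by universality, and restriction is injective, so $r_1\ne0$.

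By \eqref{conj}, $r_1(\gamma g\gamma^{-1})=\rho(\gamma)r_1(g)\rho(\gamma)^{-1}$. So the difference of the diagonal entries of $r_1$ is $\epsilon_F$-equivariant, hence zero by Lemma \ref{cft}. Their sum is zero by \eqref{det}. The same relation gives the equivariance of $b$ and $c$, and shows that $\sigma$ interchanges $Eb$ and $Ec$. In particular both are non-zero.

By ordinarity $c$ vanishes on $G_H\cap G_{F_v}$, hence on its $G_F$-conjugates. So $c$ is unramified above $v$, and $b$ is unramified above $v^\sigma$. If they were proportional, they would be unramified everywhere, hence zero.
\end{proof}

\section{The ring $\cR^{ps}$ and proof of Theorem \ref{ps}}\label{pseudo}

Fix a Frobenius lift $\gamma_0\in G_{F_v}$ with $\psi(\gamma_0)\neq1$. We recall the functor of \cite[\S3]{Bet}, which is based on the pseudo-representations of Wiles \cite{Wi}.

\begin{defn}\label{def}
For $A\in\mathfrak C$, let $\mathfrak G(A)$ be the set of triples of continuous functions $a,d:G_F\to A$ and $x:G_F\times G_F\to A$ that lift $(\phi,\phi^\sigma,0)$ and satisfy:
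\begin{enumerate}
\item $a(1)=d(1)=1$, $a(gh)=a(g)a(h)+x(g,h)$ and $d(gh)=d(g)d(h)+x(h,g)$;
\item $x(g,h)x(g',h')=x(g,h')x(g',h)$ and
\begin{align*}
x(gg',hh')={}&a(g)a(h')x(g',h)+d(g')a(h')x(g,h)\\
&+a(g)d(h)x(g',h')+d(g')d(h)x(g,h');
\end{align*}
\item $x(g,h)=0$ if $g\in\{1,\gamma_0\}$ or $h\in G_{F_v}$;
\item $d=1$ on $I_p$, and $a+d$ is invariant under conjugation by $G_\Q$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{tangent}
The tangent space of $\mathfrak G$ has dimension at most one.
\end{lemma}

\begin{proof}
Write a tangent vector as $a=\phi(1+\epsilon\alpha)$, $d=\phi^\sigma(1+\epsilon\delta)$, $x=\epsilon y$, with $\epsilon^2=0$. By (ii) and (iii), the functions $y(\cdot,h)/\phi^\sigma$ and $y(g,\cdot)/\phi$ are cocycles for $\psi$ and $\psi^{-1}$ respectively, and they vanish at $\gamma_0$.

Suppose first that $y$ vanishes on $G_H\times G_H$. A cocycle for $\psi^{\pm1}$ that vanishes on $G_H$ is a multiple of $\psi^{\pm1}-1$, so it is zero if it vanishes at $\gamma_0$. Applying this to each variable in turn gives $y=0$. Then $\alpha,\delta\in E\ell$ by (i) and Lemma \ref{cft}, and (iv) gives $\delta=0$ and $\phi\alpha=\phi^\sigma\alpha$. So $\alpha$ vanishes on $G_F\smallsetminus G_H$, which generates $G_F$, and the tangent vector is zero.

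It remains to show that the restriction of $y$ to $G_H\times G_H$ always lies on a fixed line. By the logarithm and the normal basis theorem, $\Hom(\prod_{w\mid v}\cO_{H_w}^\times,E)$ is the regular representation of $\Gal(H/F)$, and likewise for $v^\sigma$. Hence the last sentence of Lemma \ref{first} characterizes $b$ and $c$ up to scalars. By (iii) we get
\[
y(g,h)=\phi(gh)\beta(g)c(h)\qquad(g,h\in G_H)
\]
for a $\psi$-equivariant homomorphism $\beta$. By (i),
\[
2\beta(g)c(g)=(\alpha+\delta)(g^2)-2(\alpha+\delta)(g)\qquad(g\in G_H),
\]
so the function $\beta c$ is $G_\Q$-invariant by (iv). It vanishes on the inertia groups above $v$, hence on every inertia group $I\subset G_H$ above $v^\sigma$. Lemma \ref{first} implies $c(I)\neq0$. A group is not the union of two proper subgroups, so $\beta(I)=0$. Therefore $\beta\in Eb$.
\end{proof}

The functor $\mathfrak G$ commutes with fibre products and inverse limits. By Lemma \ref{tangent} and Schlessinger's criterion, it is represented by a quotient $\cR^{ps}$ of a power series ring in one variable over $E$.

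\subsection*{Proof of Theorem \ref{ps}}
Let $J=\diag(1,-1)$. By definition, $\tau\circ\rho^{ord}$ is strictly equivalent to $J(\rho^{ord}\otimes\epsilon_F)J$. As $Jr_1J=-r_1\neq0$, we get $\tau(t)\equiv-t\pmod{t^2}$. After replacing $t$ by $(t-\tau(t))/2$, we have $\cR_{\tau=1}=E[[t^2]]$.

Conjugating by an upper unipotent matrix congruent to $1$, we make $\rho^{ord}(\gamma_0)$ diagonal. Write $\rho^{ord}_{|G_F}=\left(\begin{smallmatrix}a&B\\C&d\end{smallmatrix}\right)$ and $x(g,h)=B(g)C(h)$, so that $(a,d,x)\in\mathfrak G(\cR)$. On $G_F$ we have $\tau\circ\rho^{ord}=P\rho^{ord}P^{-1}$ with $P\equiv J\pmod t$, and evaluation at $\gamma_0$ shows that $P$ is diagonal. So $a,d,x$ are fixed by $\tau$, and they define a morphism $\cR^{ps}\to E[[t^2]]$.

For $g,h\in G_H$ we have $x(g,h)\equiv\phi(gh)b(g)c(h)t^2\pmod{t^3}$. The image therefore contains a uniformizer, and the morphism is onto. Since $\cR^{ps}$ is a quotient of a power series ring in one variable, it is an isomorphism.\qed

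\section{Proof of the main Theorem \ref{main}}\label{proof}

\subsection{The second order term of $\rho^{ord}$}
The group $G_{H_\infty}$ is normal in $G_\Q$ and contains the commutators of $G_H$. Compact subgroups of $E$ are pro-$p$, so $\Hom(Y,E)$ is the space of everywhere unramified $\epsilon_F$-equivariant homomorphisms $G_{H_\infty}\to E$.

\begin{prop}\label{key}
There is an $\epsilon_F$-equivariant homomorphism $z:G_{H_\infty}\to E$, unramified outside $p$, such that
\begin{align}
z([g,h])&=2\bigl(b(g)c(h)-b(h)c(g)\bigr)&&\text{for }g,h\in G_H,\label{comm}\\
z(g)&=\lambda\ell(g)&&\text{for }g\in I_p\cap G_{H_\infty}.\label{inertia}
\end{align}
\end{prop}

\begin{proof}
By Lemma \ref{first}, $b$ and $c$ vanish on $G_{H_\infty}$. On this group we thus have $r\equiv1+t^2r_2\pmod{t^3}$ for a homomorphism $r_2:G_{H_\infty}\to M_2(E)$. Put
\[
z=(r_2)_{11}-(r_2)_{22}.
\]
It is $\epsilon_F$-equivariant by \eqref{conj}. For $g,h\in G_H$ we have
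\[
r([g,h])\equiv1+t^2\bigl(r_1(g)r_1(h)-r_1(h)r_1(g)\bigr)\pmod{t^3},
\]
which gives \eqref{comm}. On $I_p\cap G_{H_\infty}$ we have $\phi=\phi^\sigma=1$, so $(r_2)_{22}=0$ by ordinarity. Hence $z=\Tr r_2=\lambda\ell$ there, by \eqref{det}.

Finally, at a finite place of $H$ prime to $p$, of norm $q$, the restriction of $z$ to inertia factors through the tame quotient. Conjugation by Frobenius raises tame inertia to the power $q$ and fixes $z$. So this restriction is zero.
\end{proof}

\subsection{Proof of Theorem \ref{main}(i)}
Suppose that $e>2$, so that $\lambda=0$ by \eqref{lambda}. By \eqref{inertia} and equivariance, $z$ is unramified at every place above $p$. Hence $z\in\Hom(Y,E)$. As $b$ and $c$ are linearly independent, \eqref{comm} provides $g,h\in G_H$ with
\[
z([g^n,h^n])=n^2z([g,h])\neq0\qquad\text{for all }n\geq1 .
\]
So $Y$ is infinite, and $\Gal(L_0/H)/Y_{\mathrm{tors}}$ has no abelian open subgroup. Since $F''$ lies in the Hilbert class field of $H$, it is finite over $H$, and so $L_0/F''$ is not abelian.\qed

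\subsection{Proof of Theorem \ref{main}(ii)}\label{biquad}
If $Y$ is finite, then $\Gal(L_0/H)/Y_{\mathrm{tors}}=\Gamma$ is abelian. If this quotient is abelian, then $e=2$ by the proof of (i). Now assume that $e=2$. We show that $z$ is ramified, and that it spans the space of $\epsilon_F$-equivariant homomorphisms on $G_{H_\infty}$. This gives $\Hom(Y,E)=0$, so that $Y$ is finite.

By regularity there is a single place $w$ of $H$ above $v$, and $[H_w:\Q_p]=2$. The fundamental unit of $F$ generates a subgroup of finite index in $\cO_H^\times$, whose closure has finite index in $\Z_p^\times\subset\cO_{H_w}^\times$. So the elements of $\Hom(G_H,E)$ unramified outside $v$ form the line $\Hom(\cO_{H_w}^\times/\Z_p^\times,E)$, and likewise for $v^\sigma$. It follows that $\Gamma\simeq\Z_p^2$, and that the reciprocity map kills $\Z_p^\times\subset\cO_{H_w}^\times$ in $\Gamma$. An element of the inertia group at $w$ that corresponds to $1+p$ thus lies in $I_p\cap G_{H_\infty}$, and $\ell$ takes the value $\pm2\log_p(1+p)\neq0$ on it. As $\lambda\neq0$, \eqref{inertia} shows that $z$ is ramified.

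Let $z'$ be any $\epsilon_F$-equivariant homomorphism on $G_{H_\infty}$. It is $G_H$-invariant, so $(g,h)\mapsto z'([g,h])$ is an alternating bilinear form on $\Gamma\simeq\Z_p^2$. These forms make up a line, and the one attached to $z$ is non-zero. Hence $z'-\mu z$ kills the commutators of $G_H$ for some $\mu\in E$. Since $G_H^{ab}\to\Gamma$ splits, $z'-\mu z$ extends to a homomorphism on $G_H$. Projecting to the $\epsilon_F$-eigenspace of $\Gal(H/\Q)$, we may take the extension to be $\epsilon_F$-equivariant. It is then zero by Lemma \ref{cft}, so $z'=\mu z$.\qed

\section{An example where $e=2$ and $\Gal(L_0/H)$ is not abelian}\label{example}

This section serves only to show that $Y_{\mathrm{tors}}$ cannot be omitted from Theorem \ref{main}(ii). Take
\[
p=2,\qquad F=\Q(\sqrt{89}),\qquad K=\Q(\sqrt{-3}),\qquad H=FK .
\]
The prime $2$ splits in $F$ and is inert in $K$. Embed $\Gal(H/\Q)$ in $\mathrm{PGL}_2(\C)$. By Tate's theorem \cite[\S6]{Se}, this lifts to an Artin representation $\rho$ ramified only where $H$ is. It is irreducible, odd and induced from $F$, so it comes from a weight one theta series. Frobenius at $2$ is not scalar, so either $2$-stabilization $f$ is a point of the kind considered above.

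\begin{prop}\label{ex}
The class number of $H$ is odd, $Y$ has order $2$, and $\Gal(L_0/H)$ is not abelian. In particular $e=2$, by Theorem \ref{main}(i).
\end{prop}

Write $h(L)$ for the class number of $L$. We use three standard facts.
\begin{itemize}
\item[(A)] If $L'/L$ is quadratic and ramified at only one place, and $h(L)$ is odd, then $h(L')$ is odd \cite[Theorem 10.4]{Wa}.
\item[(B)] If $M$ is an imaginary multiquadratic field, then
\[
h(M)/h(M^+)=Q\,w_M\prod_k h(k)/w_k .
\]
Here $k$ runs over the imaginary quadratic subfields, $w_M$ and $w_k$ count roots of unity, and $Q\in\{1,2\}$ \cite[Theorem 4.17]{Wa}.
\item[(C)] Let $M_\infty/M_0$ be a $\Z_p$-extension in which exactly two primes ramify, both totally, and let $X$ be its unramified Iwasawa module over $\Z_p[[T]]$. There is a submodule $X'$, generated by $TX$ and one further element, such that the $p$-class group of the $n$-th layer is $X/\nu_nX'$, where $\nu_n=((1+T)^{p^n}-1)/T$ \cite[Lemma 13.15]{Wa}.
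\end{itemize}
The fields $K$ and $\Q(\sqrt6)$ have class number one, and $89$ is inert in both. By (A), $h(H)$ and $h(\Q(\sqrt6,\sqrt{89}))$ are odd.

\subsection{An auxiliary $\Z_2$-extension}
Put $\eta=\sqrt{-2}$ and $\xi=\sqrt{2+\eta}$.

\begin{lemma}\label{tower}
There is a $\Z_2$-extension $K_\infty/K$, Galois over $\Q$, with layers $K_1=K(\eta)$ and $K_2=K(\xi)$, having the following properties. The field $M_\infty=HK_\infty$ is totally ramified over $H$ at both places above $2$, and $H_\infty$ is an unramified $\Z_2$-extension of $M_\infty$.
\end{lemma}

\begin{proof}
The maximal abelian extension of $K$ unramified outside $2$ has group $(\cO_K\otimes\Z_2)^\times/\mu_6\simeq\Z_2^2$, and is totally ramified at $2$. The Frobenius of $\mathfrak l=(\sqrt{-3})$ is, up to inversion, the class of $\sqrt{-3}$. It is not a square, because $\mathfrak l$ is inert in $K(i)$. So the decomposition field $K_\infty$ of $\mathfrak l$ is a $\Z_2$-extension of $K$, Galois over $\Q$. The group $\Z_2^\times$ is topologically generated by $-1$ and $-3$, so it acts trivially on $K_\infty$.

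The element $\xi$ is a root of $x^4-4x^2+6$, which is Eisenstein at $2$ over $K$, and $(2+\eta)(2-\eta)=(\eta\sqrt{-3})^2$. So $K(\xi)/K$ is Galois of degree $4$, hence abelian, and it is unramified outside $6$. There is a square root of $-2$ in $\Z_3$ congruent to $-1$, and for this root $2+\eta$ is a square in $\Z_3$. So $\mathfrak l$ splits completely in $K(\xi)$, whence $K(\xi)=K_2$.

As $2$ splits in $H/K$, both places above $2$ are totally ramified in $M_\infty/H$. The homomorphism $G_H\to\Z_2$ defining $M_\infty$ kills $\Z_2^\times$ at each of them. By \S\ref{biquad} it is the sum of one unramified outside $v$ and one unramified outside $v^\sigma$, so $M_\infty\subset H_\infty$. The two inertia groups in $\Gamma\simeq\Z_2^2$ are procyclic and map onto $\Gal(M_\infty/H)\simeq\Z_2$. They therefore map injectively, and $H_\infty/M_\infty$ is unramified.
\end{proof}

Put $M_n=HK_n$. The second part of the next lemma is genus theory in an anticyclotomic tower, in the manner of \cite{HW}.

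\begin{lemma}\label{layers}\
\begin{enumerate}
\item The class number of $M_1$ is not divisible by $8$.
\item The class group of $M_2$ has $2$-rank at least $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The imaginary quadratic subfields of $M_1$ have discriminants $-3$, $-8$, $-267$, $-712$ and class numbers $1,1,2,8$. Indeed, the reduced forms of the last two discriminants are
\begin{gather*}
(1,1,67),\ (3,3,23);\\
(1,0,178),\ (2,0,89),\ (7,\pm4,26),\ (13,\pm4,14),\ (11,\pm6,17).
\end{gather*}
By (B), $h(M_1)/h(M_1^+)=6Q\cdot\frac16\cdot\frac12\cdot\frac22\cdot\frac82=2Q$, which divides $4$. We have seen that $M_1^+=\Q(\sqrt6,\sqrt{89})$ has odd class number.

(ii) Let $\theta=1+\eta+2\xi\in K_2$. Its norm to $K_1$ is $-9-2\eta$, and its norm to $K$ is $89$. As $89\cO_K$ is prime and unramified in $K_2$, the conjugates $\theta_1,\dots,\theta_4$ of $\theta$ over $K$ generate four distinct primes. Moreover
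\[
\theta=\bigl((1+\eta)(1+\xi)\bigr)^2+4\bigl(2-\eta+(1-\eta)\xi\bigr),
\]
so each $\theta_i$ is prime to $2$ and a square modulo $4$. Thus $K_2(\sqrt{\theta_i})/K_2$ is ramified exactly at $(\theta_i)$. The compositum of these four fields has group $(\Z/2\Z)^4$ over $K_2$, with inertia of order $2$ at each $(\theta_i)$. It contains $M_2=K_2(\sqrt{89})$, in which all four primes already ramify. So it is unramified over $M_2$, with group $(\Z/2\Z)^3$.
\end{proof}

\subsection{Proof of Proposition \ref{ex}}
Let $L$ be the maximal unramified abelian pro-$2$ extension of $M_\infty$, and put $X=\Gal(L/M_\infty)$. Since $h(H)$ is odd, we have $X'=X$ in (C). By Nakayama's lemma $X\simeq\Z_2[[T]]/\mathfrak a$ for an ideal $\mathfrak a$, and the $2$-class group of $M_1$ is $X/(T+2)X$.

The quotient $\Gal(H_\infty/M_\infty)\simeq\Z_2$ of $X$ is killed by $T$. So $\mathfrak a\subset(T)$ and $\Gal(L/H_\infty)=TX$. Lemma \ref{layers}(ii) gives $\mathfrak a\subset(2,T^3)$, hence $\mathfrak a\subset(2T,T^3)$. The value of $2Tu+T^3u'$ at $T=-2$ is congruent to $4u(0)$ modulo $8$. By Lemma \ref{layers}(i), some element of $\mathfrak a$ therefore has $u(0)$ odd. So $\mathfrak a+(T^2)=(2T,T^2)$, that is,
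\[
TX/T^2X\simeq\Z/2\Z .
\]

Let $L'$ be the fixed field of $T^2X$. It is an unramified quadratic extension of $H_\infty$. It is not abelian over $H$, since $T$ does not kill $X/T^2X$. It is Galois over $\Q$, since $L$ is and $T^2X$ is a term of the lower central series of $\Gal(L/H)$. On a group of order $2$ the action through $\epsilon_F$ is the only action, so $L'\subset L_0$.

Conversely, $Y$ is central in $\Gal(L_0/H)$ and $\Gal(L_0/M_\infty)/Y$ is procyclic. So the unramified extension $L_0/M_\infty$ is abelian, and $L_0\subset L$. Then $Y$ is a quotient of $TX$ killed by $T$, which gives $L_0=L'$.\qed

\begin{thebibliography}{99}

\bibitem{BC} J.~Bella\"iche and G.~Chenevier, \emph{Lissit\'e de la courbe de Hecke de $\GL_2$ aux points Eisenstein critiques}, J. Inst. Math. Jussieu 5 (2006), 333--349.

\bibitem{BD} J.~Bella\"iche and M.~Dimitrov, \emph{On the eigencurve at classical weight $1$ points}, Duke Math. J. 165 (2016), 245--266.

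\bibitem{Bet} A.~Betina, \emph{Ramification of the eigencurve at classical RM points}, arXiv:1509.07819. Journal version: Canad. J. Math. 72 (2020), 57--88.

\bibitem{CE} F.~Calegari and M.~Emerton, \emph{On the ramification of Hecke algebras at Eisenstein primes}, Invent. Math. 160 (2005), 97--144.

\bibitem{CV} S.~Cho and V.~Vatsal, \emph{Deformations of induced Galois representations}, J. Reine Angew. Math. 556 (2003), 79--98.

\bibitem{Gr} R.~Greenberg, \emph{The Iwasawa invariants of $\Gamma$-extensions of a fixed number field}, Amer. J. Math. 95 (1973), 204--214.

\bibitem{Hi} H.~Hida, \emph{The universal ordinary deformation ring associated to a real quadratic field}, Proc. Indian Acad. Sci. Math. Sci. 132 (2022).

\bibitem{HW} D.~Hubbard and L.~C.~Washington, \emph{Iwasawa invariants of some non-cyclotomic $\Z_p$-extensions}, arXiv:1703.06550.

\bibitem{Se} J.-P.~Serre, \emph{Modular forms of weight one and Galois representations}, in Algebraic Number Fields (Durham, 1975), Academic Press, 1977, 193--268.

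\bibitem{SW} C.~Skinner and A.~Wiles, \emph{Residually reducible representations and modular forms}, Publ. Math. IH\'ES 89 (1999), 5--126.

\bibitem{WWE} P.~Wake and C.~Wang-Erickson, \emph{The rank of Mazur's Eisenstein ideal}, Duke Math. J. 169 (2020), 31--115.

\bibitem{Wa} L.~C.~Washington, \emph{Introduction to Cyclotomic Fields}, 2nd ed., Graduate Texts in Mathematics 83, Springer, 1997.

\bibitem{Wi} A.~Wiles, \emph{On ordinary $\lambda$-adic representations associated to modular forms}, Invent. Math. 94 (1988), 529--573.

\end{thebibliography}

\end{document}
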